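\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BG}{\mathbb{B}_3}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\NA}{\mathfrak{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\imm}{\mathrm{imm}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\trid}{\triangleright}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[The immunity conjecture and many cubic relations]{The immunity
conjecture and the classification of Nichols algebras with many cubic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Heckenberger, Lochmann and Vendramin that the
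immunity of a finite braid group orbit with simply intersecting cycles is at most
its weight. For orbits with large quotient and long cycles, the conjectured
bound $1/4$ is lowered to the asymptotically optimal value $1/6$. We then
classify, over any field, the Nichols algebras with many cubic relations whose
support is an indecomposable rack. No condition on Hurwitz orbits is needed, and
the Yetter-Drinfeld module is not assumed to be irreducible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Bbbk$ be a field, $G$ a group, and $V=\bigoplus_{x\in G}V_x$ a
finite-dimensional Yetter-Drinfeld module over $\Bbbk G$ with braiding $c$ and
support $X=\{x\mid V_x\ne0\}$. The Nichols algebra $\NA(V)$ is called
\emph{elementary} if $V$ is absolutely irreducible and $X$ generates $G$. It is
an open problem to decide which elementary Nichols algebras have finite
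dimension. In every known finite-dimensional example, the Hilbert series is a
product of polynomials
\[
(m)_{t^j}=1+t^j+\cdots+t^{(m-1)j}
\]
with $j\le2$. Such a factorization forces the inequality
\begin{equation}\label{eq:many}
\dim\ker(1+c_{12}+c_{12}c_{23})\ge\tfrac13\dim V\,\big((\dim V)^2-1\big)
\end{equation}
on $V^{\otimes3}$. When \eqref{eq:many} holds, $\NA(V)$ is said to have
\emph{many cubic relations}.

Gra\~na, Heckenberger and Vendramin \cite{GHV} dealt with the factorizations
having only $j=1$ by means of an inequality in degree two. Heckenberger, Lochmann
and Vendramin classified the elementary solutions of \eqref{eq:many} for braided
racks in \cite{HLV1}. In \cite[Theorem 9.3]{HLV2} they did so under the weaker
assumption that, modulo the center of the braid group $\BG$, every
$\sigma_1$-cycle in $X^3$ has length at most four. They bound the kernel in
\eqref{eq:many} by a percolation invariant of $\BG$-orbits, the
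\emph{immunity}, and they bound the immunity by a local quantity, the
\emph{weight}. The second step is checked on the coverings of eighteen Schreier
graphs, and is conjectured to hold in general \cite[Conjecture 9.6]{HLV2}.
Rehman \cite{R} confirmed the conjecture for the coverings of certain further
graphs. To our knowledge these are the strongest earlier results on
\eqref{eq:many}. The more recent papers \cite{HMV,AHV,FK} take another direction.
They decide finite-dimensionality in characteristic zero for simple modules of
prime dimension, for solvable groups, and for transpositions in symmetric groups,
respectively.

This paper has three main results. Theorem~\ref{thm:imm} establishes
\cite[Conjecture 9.6]{HLV2} in full. For an orbit without short cycles the weight
is $1/4$, and Theorem~\ref{thm:sixth} shows that the correct asymptotic bound is
$1/6$. Theorem~\ref{thm:main} classifies all solutions of \eqref{eq:many} for
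which $X$ is an indecomposable rack with more than one element: they are exactly
the known examples in Table~\ref{tab:nichols}. Thus both the assumption on cycles
and the irreducibility of $V$ are removed from \cite[Theorem 9.3]{HLV2}. We do
not prove that every finite-dimensional elementary Nichols algebra satisfies
\eqref{eq:many}, see Remark~\ref{rem:open}.

Our method avoids the enumeration of Schreier graphs. We view the quotient of an
orbit by the center as a ribbon graph with vertices of valency one and three. The
percolation process passes through a trivalent vertex without help once two of
its edges are infected. If the vertices are treated in a bipolar order
\cite{LEC}, the total cost telescopes to one sixth of the orbit, plus an error at
each source and each sink. These errors are paid for either by the extra weight
of short cycles or by letting the infection run along the fibers. The latter
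device generalizes the use of cyclic automata in \cite[Sections 5.1 and 7]{HLV2}.

Section~\ref{sec:graphs} describes the graphs, and Section~\ref{sec:plagues}
contains the local rules and the statement of Theorem~\ref{thm:imm}. The proof of
that theorem occupies Section~\ref{sec:proof}. Section~\ref{sec:long} deals with
the constant $1/6$. Sections~\ref{sec:nichols} and~\ref{sec:main} contain the
classification. Results of \cite{HLV1,HLV2} are numbered as in the arXiv
versions.

\section{Graphs of Hurwitz orbit quotients}\label{sec:graphs}

In
$\BG=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$
put $a=\sigma_1\sigma_2$ and $b=\sigma_1\sigma_2\sigma_1$. The element
$\Delta=a^3=b^2$ generates the center, and
\[
\sigma_1=a^{-1}b,\qquad \sigma_2=ba^{-1}=b^{-1}\sigma_1b.
\]
Until the end of Section~\ref{sec:long}, $\Sigma$ is a finite transitive
$\BG$-set with \emph{simply intersecting cycles}. This means that a
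$\sigma_1$-cycle and a $\sigma_2$-cycle never share two points. Equivalently, the
map
\begin{equation}\label{eq:inj}
p\mapsto\big(\langle\sigma_1\rangle p,\ \langle\sigma_1\rangle bp\big)
\end{equation}
is injective on $\Sigma$. For $p\in\Sigma$ and $i\in\Z$ we write $p_i=a^ip$.

The $\langle\Delta\rangle$-orbit $\bar p$ of a point $p$ is called a
\emph{dart}. Let $n$ be the number of darts and $N$ their common cardinality. We
use the classical description of $\mathbf{PSL}(2,\Z)$-sets by ribbon graphs. The
connected graph $\Gamma$ has as \emph{vertices} the $\langle a\rangle$-orbits of
darts, and as \emph{edges} the $\langle b\rangle$-orbits of darts. Loops and
multiple edges are allowed. An edge with only one dart is a \emph{semi-edge}.

The $\langle\sigma_1\rangle$-orbits of darts are the \emph{faces}; in \cite{HLV2}
they are called $xy$-cycles. If $\bar p$ is read as a step from its vertex to the
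vertex of $b\bar p$, then each face is a closed walk. A cycle of $\Gamma$
\emph{bounds} the face $F$ if this walk runs once around the cycle.

The \emph{label} $\lambda_F\in\Z_N$ of a face $F$ is defined by
$\sigma_1^{|F|}p=\Delta^{\lambda_F}p$ for $\bar p\in F$. Let $m_F$ be its order.
The points over $F$ form $N/m_F$ cycles of $\sigma_1$, each of length $|F|m_F$.
For faces $F,F'$ let $\mu(F,F')$ be the number of darts $\bar p\in F$ with
$b\bar p\in F'$.

Parts (1) and (2) of the next lemma are variants of observations in
\cite[Section 4]{HLV2} and \cite[Section 2]{R}.

\begin{lem}\label{lem:labels}
\begin{enumerate}
\item We have $\mu(F,F')\le N/(m_Fm_{F'})$. If $\mu(F,F)>0$, then $m_F=1$.
\item If $b$ fixes a dart, then $N$ is odd and $b$ acts on this dart as
$\Delta^{1/2}$. If $a$ fixes a dart, then $3\nmid N$ and $a$ acts on it as
$\Delta^{1/3}$. A face contains at most one dart of each of these two kinds.
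\item $\sum_F\lambda_F=n/2-n/3$ in $\Z_N$.
\end{enumerate}
\end{lem}

Fractions are taken in $\Z_N$. Those in (3) are integers or are defined by (2).

\begin{proof}
(1) The map \eqref{eq:inj} embeds $N\mu(F,F')$ points into a set of size
$(N/m_F)(N/m_{F'})$. If $\bar p,b\bar p\in F$, then $p$ and $\Delta^{\lambda_F}p$
have the same image, so $\lambda_F=0$.

(2) A permutation of a dart which commutes with $\Delta$ is a power of $\Delta$.
This gives the first two claims. If $b\bar p=\bar p$ then $bp=\Delta^{1/2}p$, and
if $a\bar p=\bar p$ then $\sigma_1bp=\Delta^{2/3}p$. So on the points of either
kind, the first component of \eqref{eq:inj} determines the second. Hence a
$\sigma_1$-cycle contains at most one point of each kind.

(3) Fix a base point in each dart. An element $g\in\BG$ sends each base point to
$\Delta^i$ times a base point; let $\phi(g)$ be the sum of these exponents. Then
$\phi\colon\BG\to\Z_N$ is a homomorphism and $\phi(\sigma_1)=\sum_F\lambda_F$. A
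semi-edge contributes $1/2$ to $\phi(b)$ and any other edge contributes $1$. Thus
$\phi(b)=n/2$, and likewise $\phi(a)=n/3$.
\end{proof}

We call a trivalent vertex \emph{folded} if it carries a semi-edge,
\emph{looped} if it carries a loop, and \emph{plain} otherwise.

\begin{lem}\label{lem:shape}
Assume that $n\ge5$.
\begin{enumerate}
\item Both darts of a bridge lie in the same face. In particular, $N\ge2$ if
there is a bridge. If all edges at a vertex are bridges or semi-edges, then all
their darts lie in one face.
\item A folded vertex has only one semi-edge and no loop. If such a vertex
exists, then $N\ge3$.
\item One dart of a loop is a face of length one. The other lies in a face of
length at least four.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\sigma_1ba=\Delta$, the darts $\bar p_i$ and $b\bar p_{i+1}$ always lie in
the same face. A closed walk which crosses a bridge crosses it in both
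directions. These two facts and Lemma~\ref{lem:labels}(1) give (1).

Two semi-edges at one vertex would lie in the same face, contrary to
Lemma~\ref{lem:labels}(2). A semi-edge and a loop at one vertex would force
$n=3$. If $\bar p_0$ is a semi-edge, then the distinct darts
$\bar p_2,b\bar p_1$ lie in one face $F$, and their images $b\bar p_2,\bar p_1$
lie in one face $F'$. So $N\ge\mu(F,F')\ge2$, and $N$ is odd. This proves (2).

Let $b\bar p_1=\bar p_2$ be a loop. Then $\sigma_1\bar p_1=\bar p_1$, and the
face of $\bar p_2$ contains $b\bar p_0$, $\bar p_2$, $\bar p_0$ and
$a^{-1}b\bar p_0$. These four darts are distinct, since otherwise the vertex of
$b\bar p_0$ is univalent and $n=4$.
\end{proof}

\section{Plagues and their prices}\label{sec:plagues}

We first recall the notions of \cite{HLV1,HLV2}. The \emph{rule} at $p\in\Sigma$
is the triple
\[
R(p)=(bp,\ ap,\ a^2p).
\]
For $v=ap$, its entries are $\sigma_2v$, $v$ and $\sigma_1\sigma_2v$. A subset of
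$\Sigma$ is a \emph{quarantine} if, whenever it contains the entries in two
positions of a rule, it contains the third entry. A \emph{plague} is a subset
which lies in no proper quarantine. Let $\pl(\Sigma)$ be the least size of a
plague. The \emph{immunity} is $\imm(\Sigma)=\pl(\Sigma)/|\Sigma|$.

Define numbers $\omega'_{ij}=\omega'_{ji}$ by
\begin{gather*}
\omega'_{11}=1,\qquad\omega'_{13}=\tfrac{11}{24},\qquad
\omega'_{1j}=\tfrac12\quad(j\ge4),\\
\omega'_{2j}=\tfrac13\quad(j\ge1),\qquad\omega'_{3j}=\tfrac7{24}\quad(j\ge3),\qquad
\omega'_{ij}=\tfrac14\quad(i,j\ge4).
\end{gather*}
If the $\sigma_1$-cycle and the $\sigma_2$-cycle of $p$ have lengths $i$ and $j$,
then $\omega(p)=\omega'_{ij}$, except in three \emph{exceptional} spaces. In the
notation of \cite[Section 6]{HLV2}, one adds $1/30$ on one dart of
$\Sigma_{4A}^{5;3,2}$, adds $1/12$ on one dart of $\Sigma_{6A}^{4;2,2}$, and adds
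$1/24$ everywhere on the trivial covering of $\Sigma_{12C}$. These spaces have
$20$, $24$ and $12$ points. In each of them, $\sigma_1$ has a cycle of length two
or three and has no fixed point. For a union $Y$ of orbits put
$w(Y)=\sum_{p\in Y}\omega(p)$. The \emph{weight} of $\Sigma$ is
$\omega(\Sigma)=w(\Sigma)/|\Sigma|$.

\begin{thm}[{\cite[Theorem 6.3]{HLV2}}]\label{thm:old}
If all faces have length at most four, then $\imm(\Sigma)\le\omega(\Sigma)$.
\end{thm}

Our first main result is that the hypothesis can be dropped.

\begin{thm}\label{thm:imm}
Every finite transitive $\BG$-set $\Sigma$ with simply intersecting cycles
satisfies $\imm(\Sigma)\le\omega(\Sigma)$.
\end{thm}

The proof is given in Section~\ref{sec:proof}. Here we prepare it, assuming that
$n\ge5$.

We construct plagues by \emph{buying} points, at the price $1/N$ each. Thus a
dart has price $1$. A point is \emph{infected} if it lies in the smallest
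quarantine containing the points bought so far. A dart or an edge is infected if
all its points are. A vertex is \emph{settled} if all edges at it are infected.
We write $p\sim q$ if, at the given stage, buying either of $p,q$ would infect
the other. In particular, if one entry of a rule is infected, then the other two
are equivalent.

\begin{lem}\label{lem:vertex}
Let $\bar p_0$ be a dart at a trivalent vertex $z$, and assume that its edge is
infected. Then for all $p\in\bar p_0$,
\[
p_1\sim p_2\sim bp_1\sim b^{-1}p_2.
\]
Hence $z$ is settled as soon as one of $\bar p_1,\bar p_2,b\bar p_1,b\bar p_2$ is
infected.
\end{lem}

\begin{proof}
Use $R(p_0)=(bp_0,p_1,p_2)$, $R(p_1)=(bp_1,p_2,\Delta p_0)$ and
$R(p_{-1})=(b^{-1}p_2,p_0,p_1)$.
\end{proof}

\begin{lem}\label{lem:cycle}
Let $C$ be a cycle of $\Gamma$ of length $l\ge1$.
\begin{enumerate}
\item Assume that at each vertex of $C$ the edge not on $C$ is infected. Then all
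vertices of $C$ can be settled at the price $1/m_F$ if $C$ bounds a face $F$, and
at the price $1/N$ otherwise.
\item If $C$ bounds a face $F$, then its vertices can be settled at the price
$l+1/m_F$ without any previous infection.
\end{enumerate}
\end{lem}

\begin{proof}
At each vertex of $C$ let $\bar p_0$ be the dart not on $C$, and say that
$\bar p_i$ has type $i$ for $i=1,2$. Then $C$ bounds a face if and only if each
of its edges has one dart of each type. In that case the face consists of the
darts of type $1$.

(1) By Lemma~\ref{lem:vertex} it suffices to infect one dart on $C$. If $C$
bounds $F$, that lemma gives $p_1\sim bp_1\sim a^{-1}bp_1=\sigma_1p_1$ at every
vertex. Hence $p_1\sim\Delta^{\lambda_F}p_1$, and $N/m_F$ points suffice.
Otherwise some edge has two darts of type $1$, as both types occur $l$ times.
There $p_1\sim bp_1\sim b^2p_1=\Delta p_1$, and one point suffices.

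(2) Buy the $l$ darts of $F$. The rules $R(p_{-1})$ infect the darts $\bar p_0$.
Now $R(p_1)$ gives $p_2\sim bp_1=\sigma_2p_2$. The darts of type $2$ are a union
of $N/m_F$ cycles of $\sigma_2$, and we buy one point in each of these cycles.
Finally, the rules $R(p_0)$ infect the darts $b\bar p_0$.
\end{proof}

Now order the vertices linearly and settle them one after another. Let $i(z)$ and
$o(z)$ be the numbers of edges joining $z$ to earlier and to later vertices. Call
$z$ \emph{extreme} if one of these numbers is zero, and \emph{inner} otherwise.
The \emph{reduced price} of $z$ is
\[
\pi(z)=(\text{price paid for }z)-\tfrac12\big(o(z)-i(z)\big).
\]
Since $\sum_zo(z)=\sum_zi(z)$, the total price is $\sum_z\pi(z)$.

\begin{lem}\label{lem:prices}
The vertices can be settled at the following reduced prices. Here $m$ denotes
$m_F$ for the face $F$ bounded by the loop.
\begin{center}
\begin{tabular}{c|cccc}
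 & plain & folded & looped & univalent\\ \hline
inner & $1/2$ & $1/N$ & & \\
extreme & $3/2$ & $1$ & $1/2+1/m$ & $1/2$
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
When $z$ is reached, its edges to earlier vertices are infected. Buying all darts
of a vertex settles it. By Lemma~\ref{lem:vertex}, a plain vertex with
$i(z)=0,1,2,3$ therefore costs $3,1,0,0$. A univalent vertex with $i(z)=0,1$
costs $1,0$. By Lemma~\ref{lem:cycle}, a looped vertex with $i(z)=0,1$ costs
$1+1/m$, $1/m$.

Let $z$ be folded. If $i(z)=0$, buy the semi-edge and one more dart. If $i(z)=1$,
then Lemma~\ref{lem:vertex} gives $q\sim\Delta^{1/2}q$ for all points $q$ of the
semi-edge, so one point suffices. If $i(z)=2$, nothing has to be bought.
\end{proof}

We want few extreme vertices. By \cite{LEC}, if $z\ne z'$ are vertices of a
connected graph without cut vertices, then there is an order starting at $z$ and
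ending at $z'$ in which all other vertices are inner. Such an order is called
\emph{bipolar}.

The components which remain after deleting the bridges of $\Gamma$ are its
\emph{pieces}. Together with the bridges they form a tree. Since all valencies
are at most three, a piece with several vertices has no loop and no cut vertex,
and the bridges meet it in distinct plain vertices.

\begin{lem}\label{lem:order}
Assume that $\Gamma$ has a bridge. Choose a leaf of the tree of pieces as the
root. In each leaf with several vertices choose a vertex not on the bridge, and
in each other leaf choose the unique vertex. Then there is an order whose extreme
vertices are exactly the chosen ones, and in which every bridge leads away from
the root.
\end{lem}

\begin{proof}
List the pieces by increasing distance from the root. Within a piece with several
vertices use a bipolar order. It starts at the end of the incoming bridge, or at
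the chosen vertex if the piece is the root. It ends at the end of an outgoing
bridge, or at the chosen vertex if there is no such bridge.
\end{proof}

\section{Proof of Theorem \ref{thm:imm}}\label{sec:proof}

By Theorem~\ref{thm:old} we may assume that there is a \emph{long} face, that is,
a face of length at least five. In particular $n\ge5$.

The number $\omega'_{ij}-1/4\ge0$ attached to a point depends only on its dart.
We call it the \emph{bonus} of the dart, and we write $\beta$ for the sum of all
bonuses. It suffices to settle all vertices at a total price of at most
\begin{equation}\label{eq:goal}
n/4+\beta .
\end{equation}
If $m_F=1$, then every dart of $F\cup bF$ has bonus at least $1/12$ when $|F|=2$,
and at least $1/24$ when $|F|=3$. By Lemma~\ref{lem:shape}(3), the two darts of a
loop with $m=1$ have bonus $1/4$ each.

\subsection{Graphs without bridges}

In this case $\Gamma$ has no cut vertex, and every vertex is plain or folded. Let
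$k$ and $s$ be the numbers of vertices of these two kinds. Then $k$ is even and
$n=3(k+s)$. By Euler's formula there are $k/2+2-2g$ faces, where $g\ge0$ is the
genus of the ribbon graph.

Take a bipolar order with as many folded extreme vertices as possible. By
Lemmas~\ref{lem:prices} and~\ref{lem:shape}(2), the total price exceeds $n/4$ by
at most
\begin{equation}\label{eq:excess}
2-\tfrac k4\quad(s=0),\qquad\tfrac54-\tfrac k4\quad(s=1),\qquad
\tfrac12-\tfrac k4\quad(s\ge2).
\end{equation}
If $k=0$, then $\Gamma$ is a cycle with semi-edges attached. Each of its two
faces contains at most one semi-edge, so $s=2$ and both faces have length three.
Hence $k\ge2$, and only the cases
\[
(s,k)\in\{(0,2),\ (1,2),\ (0,4),\ (1,4),\ (0,6)\}
\]
remain. If $g=0$, then every face runs once around a cycle and contains at most
$s$ semi-edges, so its length is at most $k+2s$. Thus $g=1$ in the first three
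cases.

\smallskip
\textbf{Case 1.} $(s,k)=(0,2)$ or $(1,2)$. There is only one face. By
Lemma~\ref{lem:labels}(1) its label is zero and $N\ge n$. But
Lemma~\ref{lem:labels}(3) gives $N=1$ for $n=6$, and $N\mid3$ for $n=9$. So this
case does not occur.

\smallskip
For the other cases, note that there are only two bridgeless cubic graphs on four
vertices. One is $K_4$. The other is the \emph{necklace}, which consists of two
disjoint $2$-cycles joined by two edges.

\smallskip
\textbf{Case 2.} $(s,k)=(0,4)$. There are two faces $F,F'$. Two darts at any
given vertex lie in the same face, so some edge has both darts in one face, say
in $F$. By Lemma~\ref{lem:labels} we get $m_F=1$, $\lambda_{F'}=2$ and
$\mu(F,F')\le N/m_{F'}\le2$. Hence $\mu(F,F)+\mu(F',F')\ge8$, which forces
$N\ge4$. Then $m_{F'}\ge N/2>1$, so $\mu(F',F')=0$ and $|F'|\le2$.

As there are no loops, $\Gamma$ is the necklace, one of its $2$-cycles bounds
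$F'$, and the other bounds no face. Settle the first by Lemma~\ref{lem:cycle}(2)
and the second by Lemma~\ref{lem:cycle}(1). The price is at most
$2+2/N+1/N<3=n/4$.

\smallskip
\textbf{Case 3.} $(s,k)=(1,4)$ or $(0,6)$. By \eqref{eq:excess} we have to gain
$1/4$ or $1/2$, respectively. We have $N\ge2$. For $s=1$ this follows from
Lemma~\ref{lem:shape}(2). If $s=0$ and $N=1$, then by Lemma~\ref{lem:labels}(1) a
long face borders five other faces, whereas there are at most five faces in all.

Call a chordless cycle of plain vertices \emph{removable} if the rest of $\Gamma$
is non-empty and connected. Contracting such a cycle $C$ gives a graph without
cut vertices. Take a bipolar order of this graph which ends at $C$, and which
starts at the folded vertex if $s=1$. Settle $C$ by Lemma~\ref{lem:cycle}(1), at
the price $\varepsilon$, say. The reduced prices on $C$ add up to
$|C|/2+\varepsilon$, so \eqref{eq:excess} improves by $1-\varepsilon$. This is at
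least $1/2$ unless $C$ bounds a face with label zero. We may therefore assume
that every removable cycle bounds such a face. The darts on a removable cycle of
length two or three then have total bonus at least $1/3$ or $1/4$, respectively.

Let $s=1$. Then $\Gamma$ arises from $K_4$ or the necklace by inserting the
folded vertex into an edge. In $K_4$ take a triangle which misses one end of that
edge. In the necklace take a $2$-cycle which does not contain that edge. This
cycle is removable in $\Gamma$, so $\beta\ge1/4$.

Let $s=0$. If $\Gamma$ has a $2$-cycle, then this cycle is removable, and
$\Gamma$ arises by inserting it into an edge of $K_4$ or the necklace. As before
there is a second removable cycle of length at most three, disjoint from the
first. So $\beta\ge1/3+1/4>1/2$. If $\Gamma$ has no $2$-cycle, then it is
$K_{3,3}$ or the triangular prism. The nine $4$-cycles of $K_{3,3}$ are
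removable, but there are not nine faces. The two triangles and three quadrangles
of the prism are removable. They then bound all the faces, and no face is long.
So neither graph occurs.

\subsection{Graphs with bridges}

We use the order of Lemma~\ref{lem:order}, choosing a folded vertex in every leaf
which has one. For a piece $B$ let $\deg B$ be its degree in the tree, $n(B)$ the
number of its darts, and $\beta(B)$ their total bonus. Define the \emph{slack} of
$B$ by
\[
\rho(B)=\frac{2-\deg B}4+\frac{n(B)}4+\beta(B)-\sum_{z\in B}\pi(z).
\]
In a tree $\sum_B(2-\deg B)=2$. Hence the bound \eqref{eq:goal} is reached as
soon as the slacks, together with any savings on the prices of
Lemma~\ref{lem:prices}, add up to $1/2$.

Let $B$ have $k$ plain and $s$ folded vertices. Whichever leaf is the root,
Lemma~\ref{lem:prices} gives the following bounds.
\begin{center}
\begin{tabular}{l|l}
piece $B$ & lower bound for $\rho(B)$\\ \hline
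one plain or univalent vertex & $0$\\
one folded vertex & $3/4-1/N>1/2$\\
one looped vertex & $1/2-1/m+\beta(B)\ge0$\\
several vertices, not a leaf & $(2-\deg B+k)/4\ge1/2$\\
several vertices, leaf, $s=0$ & $(k-3)/4$\\
several vertices, leaf, $s\ge1$ & $k/4+5(s-1)/12$
\end{tabular}
\end{center}
In the second row, the five darts of the edges at the vertex lie in one face, so
$N\ge5$. In the fourth and sixth rows we used that $N\ge3$ if $s\ge1$. In the
last two rows $k$ is odd, since $3k+2s-1$ is twice the number of edges joining
vertices of $B$. In particular $k\ge3$ in the fifth row.

All slacks are non-negative, so we are done if one of them is at least $1/2$. We
may thus assume that every piece which is not a leaf is a single plain vertex,
and that every leaf has one of the following types:
\begin{itemize}
\item[U:] a univalent vertex;
\item[L:] a looped vertex;
\item[T:] $k=3$ and $s=0$;
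\item[D:] $k=s=1$, in which case $\rho(B)\ge1/4$.
\end{itemize}

\smallskip
\textbf{Step 1.} Suppose that there is a leaf of type T. Take another leaf as the
root. The leaf consists of the end $z$ of the bridge and two neighbors $z',z''$
of $z$, which span a $2$-cycle $C$. Its price in Lemma~\ref{lem:prices} is $2$.
We show that either the price can be lowered to $3/2$, or $\beta(B)\ge1/2$.

We can settle $z$ at the price $1$, and then settle $C$ by
Lemma~\ref{lem:cycle}(1). Since $N\ge2$, we may assume that $C$ bounds a face
with label zero. Let $\bar p_0$ be the dart of the bridge at $z$, and let
$b\bar p_1$ be at $z'$. Put $q=\sigma_1p_1$ and $r=\sigma_1q$. Then
$H=\{\bar p_1,\bar q,\bar r\}$ is a face bounded by a triangle $zz'z''$, and
$\{\bar q_2,\bar r_2\}$ is the edge of $C$ not on this triangle. If $m_H=1$, then
$\beta(B)\ge4/12+4/24=1/2$.

Let $m_H\ge2$. Instead of settling $z$ first, buy $\bar q_2$. The rules
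$R(q)=(bq,q_1,q_2)$ and $R(r_{-1})=(br_{-1},r,r_1)$, together with
Lemma~\ref{lem:vertex} at $z$, give
\[
p_1\sim bp_1=q_1\sim bq=r_1\sim r=\Delta^{\lambda_H}b^{-1}p_2
\sim\Delta^{\lambda_H}p_1 .
\]
So $\bar p_1$ can be infected at the price $1/m_H$. Then Lemma~\ref{lem:vertex}
settles $z$, $z'$ and $z''$ in turn. The price is $1+1/m_H\le3/2$.

\smallskip
\textbf{Step 2.} Suppose that there are at least three leaves, none of type T. If
all have type D, the slacks add up to at least $3/4$. Otherwise take a leaf $B$
of type U or L, and let another leaf be the root. The neighbor $z$ of $B$ is a
plain vertex with $i(z)=1$, so its price is $1$. We settle $z$ and $B$ together.
Let $\bar q_0$ be the dart of the bridge at $B$.

If $B$ has type L, buy $\bar q_1$. The rules $R(q_{-1})$ infect $\bar q_0$. Then
Lemma~\ref{lem:vertex} settles first $z$ and then $B$. We save $1/m$, and
$\rho(B)+1/m\ge1/2$.

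If $B$ has type U, then $\bar q_0$ is a single cycle of $a$. By
Lemma~\ref{lem:vertex} at $z$, either $bq\sim q$ for all $q\in\bar q_0$, or
$bq\sim\Delta q=a^3q$ for all $q\in\bar q_0$. In both cases the rules $R(q)$
relate any three consecutive points of this cycle. So two points infect
$\bar q_0$, and thereby settle $z$ and $B$. The three bridges at $z$ lie in one
face, so $N\ge6$. We save $1-2/N>1/2$.

\smallskip
\textbf{Step 3.} It remains to consider two leaves of types U, L or D which are
joined by a bridge. If neither has type D, then no face is long. If both have
type D, the slacks add up to at least $1/2$. So let exactly one leaf have type D,
and let the other be the root. We have to gain a further $1/4$.

The leaf of type D is a $2$-cycle. Let $\bar p_0$ be the dart of the bridge at
its plain vertex $z$, and let $\bar q_0$ be the semi-edge at its folded vertex
$z'$. Recall that $N\ge3$ is odd. Either $b\bar p_1=\bar q_2$ or
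$b\bar p_1=\bar q_1$.

Assume first that $b\bar p_1=\bar q_2$. Then $H=\{\bar p_1,\bar q_1\}$ is a face;
let $\lambda$ be its label. If $m_H=1$, we gain the bonus $1/3$. Let $m_H>1$. The
darts $b\bar p_1$ and $b\bar q_1$ lie in one face, so $N/m_H\ge2$ by
Lemma~\ref{lem:labels}(1). Being odd, both $m_H$ and $N/m_H$ are at least $3$.

Choose $q$ with $q_2=bp_1$. Then $bq_1=\Delta^\lambda p_2$. Put
$f(i)=\Delta^ip_1$ and $g(i)=\Delta^iq_0$. Once the bridge is infected,
Lemma~\ref{lem:vertex} shows that, up to $\sim$, the rules $R(\Delta^iq_1)$ and
$R(\Delta^iq_{-1})$ are
\[
\big(f(i+\lambda),\,f(i),\,g(i+1)\big)\qquad\text{and}\qquad
\big(f(i),\,g(i),\,f(i+\lambda)\big).
\]
We now argue as in \cite[Example 5.10]{HLV2}. Buy $f(i)$ for
$i\in\langle\lambda\rangle$ and for $1\le i<N/m_H$. If $f$ is infected on a coset
$j+\langle\lambda\rangle$, then the first rule infects $g$ on
$j+1+\langle\lambda\rangle$. Starting from $f(j+1)$, the second rule infects $f$
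on that coset. By induction $\bar p_1$ is infected, and so $z$ and $z'$ are
settled. The price is less than $m_H/N+1/m_H\le2/3$, instead of $1$. We save more
than $1/4$.

Assume finally that $b\bar p_1=\bar q_1$. Then
$H=\{\bar p_1,\bar q_0,\bar q_2\}$ is a face with $m_H=1$, and the five darts of
$H\cup bH$ have total bonus at least $5/24$. If the root has type U, the faces
have lengths $3$ and $4$. So the root has type L, $n=9$, and the faces have
lengths $1$, $3$ and $5$. Here we construct a plague directly.

Buy the dart which forms the face of length one. As in Step 2, this infects
$b\bar p_0$. Buy $\bar p_1$, so that the rules $R(p_0)$ infect $\bar p_2$. Now
$b\bar q_1$ and $b\bar q_2$ are infected. Hence $R(q_{-1})$ and $R(q_1)$ give
$q_1\sim q_0$ and $q_2\sim\Delta q_0$. Up to $\sim$, the rule $R(q_0)$ is
$(\Delta^{1/2}q_0,\,q_0,\,\Delta q_0)$. So buying $q_0$ and $\Delta^{1/2}q_0$
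infects all darts at $z'$. Lemma~\ref{lem:vertex} then settles $z$ and the root.

The total price is $2+2/N$. For $N\ge5$ this is less than $9/4+5/24$. For $N=3$,
Lemma~\ref{lem:labels}(1) and (3) show that the loop has label $3/2=0$. Then
$\beta\ge1/2$, and $2+2/3<9/4+1/2$. This completes the proof of
Theorem~\ref{thm:imm}.\qed

\section{Orbits with long cycles}\label{sec:long}

Let $\ell$ be the average length of the $\sigma_1$-cycles of $\Sigma$, so that
$n/\ell=\sum_F1/m_F$.

\begin{thm}\label{thm:sixth}
Assume that $n\ge5$. Then
\[
\imm(\Sigma)\le\frac16+\frac2n+\frac2\ell .
\]
If moreover $N=1$, then $\frac16+\frac1n\le\imm(\Sigma)\le\frac16+\frac2n$.
\end{thm}

\begin{proof}
We compare the reduced price of each vertex with one sixth of its valency. By
Lemma~\ref{lem:prices}, only extreme vertices have a positive excess, and it is
at most $1$. Without bridges, the total price is therefore at most $n/6+2$. By
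Lemma~\ref{lem:shape}, this includes the case $N=1$.

If there are bridges, use the order of Section 4.2. The root has excess at most
$1$. Any other leaf has excess at most $1/3$ if it is univalent, $1/2$ if it
contains a folded vertex, and $1/m$ if it is looped.

Consider a leaf, other than the root, whose vertices are all plain. Let $S$
consist of its last vertex of price $1$ and all its later vertices. In $S$ the
first vertex has $o(z)=2$, the last has $o(z)=0$, and the others have $o(z)=1$.
So $S$ spans a connected graph with exactly one cycle. When $S$ is reached, all
edges leaving $S$ are infected. The trees attached to the cycle are then settled
for free, starting from their ends, and Lemma~\ref{lem:cycle}(1) applies to the
cycle. This lowers the excess of the leaf from $1$ to $1/m_F$ or $1/N$.

We charge each excess to a face. An excess $1/m_F$ is charged to the face $F$
bounded by the cycle or loop, and such a face receives nothing else. An excess
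$1/3$, $1/2$ or $1/N$ is charged to the face containing the univalent dart, the
semi-edge or the bridge of the leaf, respectively. By Lemma~\ref{lem:labels},
such a face has $m_F=1$ and contains at most $N/2$ bridges, so it receives at
most $1/3+1/2+1/2<2$. The total price is thus at most $n/6+1+2n/\ell$.

For the lower bound we use linear algebra, as is common in bootstrap percolation
\cite{BBMR}. If $N=1$, then $\Gamma$ is a cubic graph with $n/3$ vertices and
$n/2$ edges. Its cycle space over $\F_2$ has dimension $n/6+1$. It consists of
the functions $f\colon\Sigma\to\F_2$ with $f(bp)=f(p)$ and
$f(p)+f(ap)+f(a^2p)=0$ for all $p$. Such a function sums to zero on every rule,
so its zero set is a quarantine. Hence restriction to a plague is injective on
the cycle space.
\end{proof}

\begin{exa}
Let $\ell\ge5$ be a prime, and let $\BG$ act by left multiplication on its
quotient $\mathbf{PSL}(2,\F_\ell)$. The images of $\sigma_1$ and $\sigma_2$
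generate distinct subgroups of order $\ell$. So the cycles intersect simply and
have length $\ell$, and $N=1$. Letting $\ell$ grow, we see that $1/6$ cannot be
replaced by a smaller constant in Theorem~\ref{thm:sixth}.
\end{exa}

\section{Supports and multiplicities}\label{sec:nichols}

Let $V$ be a finite-dimensional Yetter-Drinfeld module over $\Bbbk G$. Its
support $X$ is a rack with $x\trid y=xyx^{-1}$. Racks which embed into a group in
this way are called \emph{injective}. The braiding is
$c(u\otimes v)=xv\otimes u$ for $u\in V_x$. We assume that $d=|X|>1$ and that $X$
is \emph{indecomposable}, that is, a single conjugacy class of the subgroup
$\langle X\rangle$. We replace $G$ by this subgroup. The number $e=\dim V_x$ does
not depend on $x\in X$.

The Hurwitz action on $X^3$ is given by $\sigma_1(x,y,z)=(x\trid y,x,z)$ and
$\sigma_2(x,y,z)=(x,y\trid z,y)$. Its orbits have simply intersecting cycles
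\cite[Lemma 4.2]{HLV2}. The rack $X$ is \emph{braided} if all $\sigma_1$-cycles
have length at most three. For a prime $d$, the affine rack $\Aff(d,\gamma)$ is
$\F_d$ with $x\trid y=(1-\gamma)x+\gamma y$. The aim of this section is the
following result.

\begin{pro}\label{pro:reduction}
If $\NA(V)$ has many cubic relations, then $e=1$, and $X$ is braided or
isomorphic to $\Aff(5,2)$ or $\Aff(5,3)$.
\end{pro}

For the rest of the section we assume \eqref{eq:many}. Extension of scalars
changes neither the hypothesis nor the conclusion, so let $\Bbbk$ be
algebraically closed.

For an orbit $\cO\subseteq X^3$, let $K_\cO$ be the kernel of
$1+c_{12}+c_{12}c_{23}$ on
$\bigoplus_{(x,y,z)\in\cO}V_x\otimes V_y\otimes V_z$. The components of any
$\alpha\in K_\cO$ satisfy
\begin{equation}\label{eq:rule}
\alpha_{a^2p}+c_{12}\alpha_{bp}+c_{12}c_{23}\alpha_{ap}=0\qquad(p\in\cO).
\end{equation}
So the set on which $\alpha$ vanishes is a quarantine, and
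\begin{equation}\label{eq:kerbound}
\dim K_\cO\le e^3\,\pl(\cO)\le e^3\,w(\cO).
\end{equation}
The first inequality is the basic observation of \cite{HLV1}, and the second is
Theorem~\ref{thm:imm}. At a loop with label zero, where $bp_1=p_2$, equation
\eqref{eq:rule} yields
\begin{equation}\label{eq:loop}
(1+c_{12})\alpha_{p_1}=-c_{12}c_{23}\alpha_{p_0},\qquad
c_{12}(1+c_{23})\alpha_{p_2}=-\alpha_{\Delta p_0}.
\end{equation}

From \eqref{eq:many} and \eqref{eq:kerbound} we get $w(X^3)\ge d(d^2-1)/3$. This
is inequality (8.2) of \cite{HLV2}, which is the only property of $V$ used in the
proofs of Lemmas 8.5--8.9 of that paper. These proofs bound the number of points
moved by an element of $X$, deduce that $d\le33$, and finish with a computer
search among the small indecomposable quandles. They establish the following.

\begin{pro}[{\cite[Lemmas 8.5--8.9]{HLV2}}]\label{pro:racks}
An indecomposable injective rack $X$ of size $d$ with $w(X^3)\ge d(d^2-1)/3$ is
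braided, or is isomorphic to $\Aff(5,\gamma)$ with $\gamma\in\{-1,2,3\}$, or to
$\Aff(7,\gamma)$ with $\gamma\in\{-1,2,4\}$.
\end{pro}

Put $\delta(\cO)=\dim K_\cO-e^3|\cO|/3$. Let $h\le e$ be the number of
eigenvalues $\zeta$ of $x$ on $V_x$ with $1+\zeta+\zeta^2=0$, counted with
algebraic multiplicity. Such an eigenvalue is different from $-1$. We will
repeatedly use that the dimension of the kernel of a filtered operator does not
drop when one passes to the associated graded operator.

\begin{lem}\label{lem:defect}
We have $\sum_{|\cO|>1}\delta(\cO)\ge-dh$.
\end{lem}

\begin{proof}
Inequality \eqref{eq:many} says that $\sum_\cO\delta(\cO)\ge-de/3$. Let
$\cO=\{(x,x,x)\}$ and $I=\{1,\dots,e\}$. Choose a complete $x$-stable flag in
$V_x$. The associated graded space of $V_x^{\otimes3}$ is a sum of lines indexed
by $I^3$, and $\BG$ permutes these lines through $\Sym_3$. The orbits of size
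three and six in $I^3$ have immunity $1/3$ \cite[Proposition 10]{HLV1}. The
orbits of size one contribute $h$ to the kernel. So
$\dim K_\cO\le h+(e^3-e)/3$, that is, $\delta(\cO)\le h-e/3$.
\end{proof}

\subsection{Braided racks}

For absolutely irreducible $V$, the orbits of size one and eight were estimated
in \cite{HLV1}. The next proof needs no irreducibility.

\begin{lem}\label{lem:braided}
If $X$ is braided, then $e=1$.
\end{lem}

\begin{proof}
By \cite[Propositions 9 and 10]{HLV1}, all orbits of size other than $1$ and $8$
have immunity at most $1/3$, and there are $dk_3/2$ orbits of size $8$. Here
$k_3\ge2$ is the number of elements of $X$ which do not commute with a given one.
By Lemma~\ref{lem:defect}, some orbit $\cO$ of size $8$ has $\delta(\cO)\ge-h$.

This orbit has $N=2$. Its graph consists of a univalent vertex joined to a looped
vertex, and the loop has label zero \cite[Section 7.5]{HLV2}. Let $\{r,ar\}$ be
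the univalent dart and $\bar p_0$ the other dart of the bridge. Then
$\{p_1,\Delta p_1,r\}$ is a plague.

Suppose that $\alpha\in K_\cO$ vanishes at $p_1$ and $\Delta p_1$. Then it
vanishes on $\bar p_0$, it is determined by $\alpha_r$, and \eqref{eq:rule} shows
that $\alpha_r$ is fixed by $(c_{12}c_{23})^2$. This operator permutes the three
tensor factors cyclically, up to isomorphisms between them. After suitable
identifications, its inverse is
\[
v_1\otimes v_2\otimes v_3\mapsto Av_3\otimes v_1\otimes v_2
\]
for an automorphism $A$ of $\Bbbk^e$. Choose a complete $A$-stable flag. The
associated graded operator is monomial with $(e^3+2e)/3$ cycles, and each cycle
contributes at most one dimension to the fixed space. Therefore
$\dim K_\cO\le2e^3+(e^3+2e)/3$, or
\[
\delta(\cO)\le-(e^3-2e)/3 .
\]
If $e\ge2$, this forces $e=h=2$.

In that case $-1$ is not an eigenvalue of $x$ on $V_x$. Passing to the associated
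graded operator, we see that the kernel of $1+c$ on $V_x\otimes V_x$ has
dimension at most one. Suppose now that $\alpha$ vanishes at $p_1$ and $r$. Then
it vanishes successively at $p_0$, $ar$ and $\Delta p_0$. It is determined by
$\alpha_{\Delta p_1}$, which is annihilated by $1+c_{12}$ because of
\eqref{eq:loop}. So $\dim K_\cO\le2e^3+e=18$ and $\delta(\cO)\le-10/3<-h$, a
contradiction.
\end{proof}

\subsection{Affine racks}

Let $X$ be one of the six affine racks in Proposition~\ref{pro:racks}. The
function $x+\gamma y+\gamma^2z$ is constant on Hurwitz orbits. If $x\ne y$, the
$\sigma_1$-cycle of $(x,y,z)$ has length $d$ for $\gamma=-1$, and otherwise its
length is the order of $-\gamma$, which is $d-1$. The same holds for $\sigma_2$
if $y\ne z$. So no exceptional orbit occurs. A non-constant triple has
$\omega=1/2$ if $x=y$ or $y=z$, and $\omega=1/4$ otherwise.

Let $\gamma=-1$. In the coordinates $(\xi,\eta)=(x-y,y-z)$ on a level set of
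$x-y+z$ we have $\sigma_1(\xi,\eta)=(\xi,\xi+\eta)$ and
$\sigma_2(\xi,\eta)=(\xi-\eta,\eta)$. Hence the non-constant triples form $d$
orbits, each isomorphic to $\F_d^2\setminus\{0\}$ with the natural action of
$\mathbf{SL}(2,\F_d)$. Here $\Delta=-1$ and $N=2$, and neither $a$ nor $b$ has an
eigenvalue $\pm1$. So $\Gamma$ has $(d^2-1)/6$ vertices, each of them plain or
looped. There are $(d-1)/2$ loops, all with label zero.

The exclusion of four of the six racks is outlined in \cite[Remark 9.5]{HLV2}. We
give complete arguments which apply to every $V$.

\begin{lem}\label{lem:seven}
The three racks with $d=7$ do not occur.
\end{lem}

\begin{proof}
The set of the $336$ non-constant triples has $w=105=336/3-7$. By
\eqref{eq:kerbound} and Lemma~\ref{lem:defect}, it suffices to find one orbit
with $\pl(\cO)<w(\cO)$.

For $\gamma\in\{2,4\}$, the $49$ triples with $x+\gamma y+\gamma^2z=1$ are
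non-constant. This union of orbits has $w=14/2+35/4$, which is not an integer.

Let $\gamma=-1$. An orbit of size $48$ has $w=15$, and its graph has five plain
and three looped vertices. Multiplication by $2$ on $\F_7^2$ induces an
automorphism of $\Gamma$ of order three which fixes no dart, and hence no leaf. A
leaf without a loop has at least three plain vertices, and there is no room for
three such leaves. So in Lemma~\ref{lem:order} only the looped vertices are
extreme. By Lemma~\ref{lem:prices}, $\pl(\cO)\le2(5/2+9/2)=14$.
\end{proof}

\begin{lem}\label{lem:dihedral}
The rack $\Aff(5,-1)$ does not occur.
\end{lem}

\begin{proof}
Let $\cO$ be one of the five orbits of size $24$. Its graph has four vertices and
exactly two loops. So it is a $2$-cycle on vertices $z,z'$, each of which is
joined by a bridge to a looped vertex. Let $\bar p_0$ be the dart of the bridge
at $z$.

Buy the two faces of length one. This infects the darts of the bridges at the
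looped vertices. Buy $\bar p_1$, which infects $\bar p_2$. Now $bq$ is infected
for every point $q$ at $z'$, so $aq\sim a^2q$, and one more point settles $z'$.
Lemma~\ref{lem:vertex} settles the other vertices. Thus $\pl(\cO)\le7$ and
$\delta(\cO)\le-e^3$. By Lemma~\ref{lem:defect}, $e=h=1$.

The operators $1+c_{12}$ and $1+c_{23}$ in \eqref{eq:loop} are now non-zero
scalars. Suppose that $\alpha\in K_\cO$ vanishes on $b\bar p_0$ and $\bar p_1$.
By \eqref{eq:loop} it vanishes on the loop next to $z$, and hence on $\bar p_0$.
By Lemma~\ref{lem:vertex} it vanishes on all edges at $z$ and $z'$, and by
\eqref{eq:loop} also on the other loop. Therefore $\dim K_\cO\le4$ and
$\delta(\cO)\le-4$, contrary to Lemma~\ref{lem:defect}.
\end{proof}

\begin{lem}\label{lem:five}
If $X$ is $\Aff(5,2)$ or $\Aff(5,3)$, then $e=1$.
\end{lem}

\begin{proof}
In the enveloping group of $X$, the centralizer of $x\in X$ is generated by $x$
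\cite[Lemma 5.4]{GHV}. So a complete $x$-stable flag in $V_x$ induces a
filtration of $V$ by Yetter-Drinfeld submodules. Let $Y$ be the set of
non-constant triples and $I=\{1,\dots,e\}$. Over $Y$, the associated graded space
of $V^{\otimes3}$ is a sum of lines indexed by the $\BG$-set $Y\times I^3$. This
set has simply intersecting cycles, since both factors do.

The set $Y$ consists of five orbits of size $24$
\cite[proof of Theorem 9.3]{HLV2}, one for each value of $x+\gamma y+\gamma^2z$,
and each contains fixed points of $\sigma_1$. An orbit in $Y\times I^3$ with at
most $24$ points is isomorphic to one of these five, so no orbit is exceptional.

Over each of the $80$ triples with $x\ne y\ne z$, all $e^3$ points have
$\omega=1/4$. Over each of the other $40$ triples of $Y$, there are $e^2$ points
with $\omega=1/2$, and the rest have $\omega=1/3$. Applying Theorem~\ref{thm:imm}
to $Y\times I^3$ as in \eqref{eq:kerbound}, we obtain
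\[
\sum_{|\cO|>1}\delta(\cO)\le20e^3+40\Big(\frac{e^3}3+\frac{e^2}6\Big)-40e^3
=-\frac{20}3e^2(e-1).
\]
For $e\ge2$ this is less than $-5e$, contrary to Lemma~\ref{lem:defect}.
\end{proof}

Proposition~\ref{pro:reduction} now follows from Proposition~\ref{pro:racks} and
Lemmas~\ref{lem:braided}--\ref{lem:five}.

\section{The main theorem}\label{sec:main}

Following \cite{HLV2}, two Nichols algebras $\NA(V)$ and $\NA(W)$ are
\emph{bg-equivalent} if there are a bijection $\varphi$ between the supports and
a linear isomorphism $\psi\colon V\to W$ with $\psi(V_x)=W_{\varphi(x)}$ and
$\psi(xv)=\varphi(x)\psi(v)$ for all $x\in X$, $v\in V$. Table~\ref{tab:nichols}
summarizes the entries of \cite[Table 9.1]{HLV2} with $|X|>1$. For the
corresponding cocycles see \cite[Remark 9.4]{HLV2}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|l|}
\hline
Rack & Dimension & Hilbert series & Remark\\ \hline
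$(12)^{\Sym_3}$ & $12$ & $(2)_t^2(3)_t$ & \\
 & $432$ & $(3)_t(4)_t(6)_t(6)_{t^2}$ & $\mathrm{char}\,\Bbbk=2$\\ \hline
$(123)^{\mathbb{A}_4}$ & $36$ & $(2)_t^2(3)_t^2$ & $\mathrm{char}\,\Bbbk=2$\\
 & $72$ & $(2)_t^2(3)_t(6)_t$ & $\mathrm{char}\,\Bbbk\ne2$\\
 & $5184$ & $(6)_t^4(2)_{t^2}^2$ & \\ \hline
$(12)^{\Sym_4}$ & $576$ & $(2)_t^2(3)_t^2(4)_t^2$ & two cocycles\\
$(1234)^{\Sym_4}$ & $576$ & $(2)_t^2(3)_t^2(4)_t^2$ & \\ \hline
$\Aff(5,2)$, $\Aff(5,3)$ & $1280$ & $(4)_t^4(5)_t$ & \\ \hline
$\Aff(7,3)$, $\Aff(7,5)$ & $326592$ & $(6)_t^6(7)_t$ & \\ \hline
$(12)^{\Sym_5}$ & $8294400$ & $(4)_t^4(5)_t^2(6)_t^4$ & two cocycles\\ \hline
\end{tabular}
\medskip
\caption{The Nichols algebras with many cubic relations}
\label{tab:nichols}
\end{table}

\begin{thm}\label{thm:main}
Let $\Bbbk$ be a field, $G$ a group, and $V$ a finite-dimensional Yetter-Drinfeld
module over $\Bbbk G$ whose support is an indecomposable rack with more than one
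element. The following are equivalent.
\begin{enumerate}
\item $\NA(V)$ has many cubic relations.
\item $\NA(V)$ is bg-equivalent to a Nichols algebra in Table~\ref{tab:nichols}.
\item The Hilbert series of $\NA(V)$ is a finite product of polynomials
$(m)_{t^j}$ with $j\le2$.
\item The Hilbert series of $\NA(V)$ is a product of series $(m)_{t^j}$ with
$2\le m\le\infty$ and $j\ne3$.
\end{enumerate}
In this case $V$ is absolutely irreducible and $\NA(V)$ is finite-dimensional.
\end{thm}

\begin{proof}
Assume (1). By Proposition~\ref{pro:reduction}, $\dim V_x=1$ for all $x\in X$, so
$V$ is absolutely irreducible over $\langle X\rangle$. By the same proposition,
all $\sigma_1$-cycles in $X^3$ have length at most four. For elementary Nichols
algebras with this property, \cite[Theorem 9.3]{HLV2} states that (1) implies
(2). The table shows that (2) implies (3), and (3) clearly implies (4).

For the last implication we follow \cite{HLV1}. For a series
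$H=1+\sum_{i\ge1}b_it^i$ put
\[
\theta(H)=b_1b_2-b_3-\tfrac13(b_1^3-b_1).
\]
This is one third of the coefficient of $t$ in $\log H$, minus the coefficient of
$t^3$. So $\theta$ turns products into sums. Its value on $(m)_{t^j}$ is $-1$ if
$j=3$, is $1$ if $(m,j)=(3,1)$, and is $0$ otherwise.

Now let $H$ be the Hilbert series of $\NA(V)$. On $V^{\otimes3}$, the operator
$1+c_{23}$ has rank $b_1b_2$, and $(1+c_{23})(1+c_{12}+c_{12}c_{23})$ has rank
$b_3$. Hence
\begin{equation}\label{eq:theta}
\dim\ker(1+c_{12}+c_{12}c_{23})\ge b_1b_2-b_3=\tfrac13(b_1^3-b_1)+\theta(H).
\end{equation}
Under (4) we have $\theta(H)\ge0$, and (1) follows.
\end{proof}

Theorem~\ref{thm:imm} also restricts the factorizations in which $j=3$ occurs.

\begin{cor}
Let $r\ge0$. Up to isomorphism, only finitely many indecomposable racks support a
finite-dimensional $V$ such that the Hilbert series of $\NA(V)$ is a product of
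series $(m)_{t^j}$, at most $r$ of which have $j=3$.
\end{cor}

\begin{proof}
Let $d>1$, and let $k$ be the number of elements of $X$ which do not commute with
a given one. By \eqref{eq:theta} and \eqref{eq:kerbound},
$w(X^3)-d^3/3\ge-d/3-r$. By the count in the proof of \cite[Lemma 8.5]{HLV2}, the
corrections to $\omega$ on exceptional orbits in $X^3$ add up to at most $dk/12$.
Sorting the triples by their cycle lengths, we get
\[
w(X^3)-\frac{d^3}3\le d\Big(\frac23+\frac k3-\frac{k^2}{24}+\frac k{12}\Big).
\]
So $k^2-10k\le24(r+1)$. Finally, $d\le k^2/2+1$ by \cite[Corollary 2.8]{HLV2}.
\end{proof}

\begin{rem}
Indecomposability cannot be dropped from Theorem~\ref{thm:main}. Suppose that
$\Bbbk$ contains a primitive third root of unity. Add to any $V$ a line with this
self-braiding which braids trivially with $V$. This multiplies the Hilbert series
by $(3)_t$ and raises $\theta$ by one. By \eqref{eq:theta}, the Nichols algebra
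has many cubic relations after finitely many such steps.
\end{rem}

\begin{rem}\label{rem:open}
Conjecture 1.1 of \cite{HLV2} predicts that every finite-dimensional elementary
Nichols algebra satisfies condition (3). The end of that paper presents this as a
consequence of the immunity conjecture. However, the deduction also requires that
every finite-dimensional elementary Nichols algebra has many cubic relations, and
we have not proved this. By Theorem~\ref{thm:main}, the conjecture is now
equivalent to that assertion.
\end{rem}

\end{document}
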